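\documentclass[11pt,draftclsnofoot,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[nospace]{cite}

\newcommand\xqed[1]{\leavevmode\unskip\penalty9999 \hbox{}\nobreak\hfill\quad\hbox{#1}}
\newcommand\demo{\xqed{$\square$}}
\newcommand\trig{\xqed{$\bigtriangleup$}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\IF}{\mathcal{IF}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theo}{\textbf{Theorem}}
\newtheorem{lem}{\textbf{Lemma}}
\theoremstyle{definition}
\newtheorem{defi}{\textbf{Definition}}
\newtheorem{ex}{\textbf{Example}}
\newtheorem*{remk}{\textbf{Remark}}

\begin{document}

\title{Interference Networks with No CSIT:\\ Short Proofs of the Topological Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the bounds of Naderializadeh and Avestimehr on the symmetric degrees-of-freedom (DoF) of partially connected interference networks whose transmitters know only the topology. We give short proofs of both main results, at full strength. For the fractional generator outer bound, we build a single receiver whose number of antennas is the numerator of the bound and which decodes as many independent messages as the denominator. One use of Fano's inequality then suffices. For the structured repetition inner bound, we show that a rank computation already gives the DoF, with no estimate on the small values of random determinants.
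\end{abstract}

\section{Introduction}

Transmitters in a large wireless network can rarely track their channel gains, but they can often learn which links are strong enough to matter. Topological interference management asks how many degrees-of-freedom (DoF) this knowledge provides when no other channel state information at the transmitters (CSIT) is available. For slowly varying channels, Jafar \cite{jafar} related this question to index coding.

In \cite{na}, Naderializadeh and Avestimehr studied the case in which the gains are redrawn in every time slot. Their paper has two main results. The first is an outer bound in terms of \emph{generators} and \emph{fractional generators} \cite[Theorem 2]{na}, which contains their Theorem 1. Its proof consists of a lemma comparing conditional entropies at two noise levels, a chain of entropy inequalities for generators, and a second such chain for fractional generators. The second result is an inner bound, achieved by \emph{structured repetition coding} under a matching condition \cite[Theorem 5]{na}. Its proof controls the noise after zero-forcing through the logarithmic moment of a random determinant, which rests on an inductive small-ball inequality for multivariate polynomials.

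In this paper, we give simpler proofs of both results. The statements are those of \cite{na}, and so is the idea of decoding successively from signals that imitate the received ones. None of the lemmas of \cite{na} is assumed.

For the outer bound, we let a fractional generator carry \emph{extra messages}, sent by independent replicas of the users. One multi-antenna receiver decodes the extra messages, subtracts them, and then decodes the original messages. The same lemma justifies both stages. We also choose the noise of this receiver small enough that it can imitate each original receiver exactly. Both entropy chains and the noise comparison then disappear, and what remains is to count messages and antennas.

For the inner bound, the matching condition says that each desired vector lies almost surely at a positive distance from the span of the other vectors. We observe that positivity alone yields one DoF per symbol, so the determinant estimates can be dropped.

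\noindent\textbf{Other Related Works.}
The tools that we use have earlier sources. Reducing the noise at a receiver until a multiple access bound applies is an established technique; see \cite{carleial,fakh,mac}. Yuan, Sun and Jafar \cite{replica} derived outer bounds for MIMO interference networks from independent replicas of users that reuse the original codebooks, and they report a related independent argument of Kiamari and Avestimehr. Theirs is the closest precedent for our converse. Our contribution is to see that a fractional generator specifies where replicas can be placed. The equality of generic rank and matching number is due to Edmonds \cite{edmonds}; its role in this problem is discussed, and extended to general linear precoders, in \cite{rankloss}. Generator arguments have been adapted to cooperating transmitters \cite{yi} and to confidential messages \cite{secure}. A different kind of converse, which is sensitive to the coherence time, appears in \cite{coherence}. We know of no earlier simplification of the two theorems treated here.

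\vspace*{\baselineskip}

Section \ref{model} fixes the model. Sections \ref{outer} and \ref{inner} prove the outer and inner bounds, respectively, and Section \ref{conc} concludes. The appendix, which neither proof needs, recovers the logarithmic moment estimate of \cite{na}.

\section{Problem Formulation and Notations}\label{model}

We use the model of \cite{na}. There are transmitters $\text{T}_1,\dots,\text{T}_K$ and receivers $\text{D}_1,\dots,\text{D}_K$. Receiver $\text{D}_j$ hears the transmitters in $\cN_j=\{j\}\cup\IF_j$, where $\IF_j\subseteq[1:K]\setminus\{j\}$ is its set of interferers and $[1:K]=\{1,\dots,K\}$. In time slot $t$ it observes
\begin{equation*}
Y_j[t]=\sum_{i\in\cN_j}g_{ij}[t]X_i[t]+Z_j[t].
\end{equation*}
The noise terms are i.i.d. $\mathcal{CN}(0,1)$. The gains are i.i.d. over links and time, with a continuous distribution $f_G$ that satisfies $f_G(g)=f_G(-g)$ and $\gamma:=\E|g|^2<\infty$. The model of \cite{na} also requires the density of $|g|$ to be at most some $f_{max}<\infty$. We use this last condition only in the appendix.

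The messages $W_1,\dots,W_K$ are independent and uniform, and messages, gains and noise are mutually independent. In a code of length $n$, transmitter $\text{T}_i$ sends $X_i^n=\phi_i(W_i)$, where $\E\|X_i^n\|^2\le nP$. The encoder $\phi_i$ may depend on the topology and on $f_G$, but not on the gains. Receiver $\text{D}_j$ applies a decoder $\psi_j$ to $Y_j^n$ and the gains of its incoming links. The rate $R_i$ is $1/n$ times the logarithm of the number of values of $W_i$. We say that the code \emph{has error $\epsilon$} if each receiver errs with probability at most $\epsilon$. A rate tuple is achievable if it can be attained with $\epsilon\to0$ as $n\to\infty$. Finally, $d_{sym}$ is the supremum of all $d$ for which there are achievable tuples with $R_i(P)/\log P\to d$ for every $i$ as $P\to\infty$.

For a matrix $\mathbf{A}$, we write $c(\mathbf{A})$ for the number of columns and $\mathbf{A}_a$ for column $a$. The $k$th unit vector is $\mathbf{e}_k$, the indicator vector of a set $\cU$ is $\mathbf{1}_{\cU}$, and $\odot$ is the entrywise product. The size of a maximum matching in a graph $G$ is $\mu(G)$. Logarithms are to base 2.

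Besides Fano's inequality and the Gaussian maximum entropy bound, we need one coding theorem \cite[Ch. 5]{tse}. Consider the channel $y=\rho x+z$ with power constraint $P$ and $z\sim\mathcal{CN}(0,1)$, where $\rho\ge0$ is i.i.d. over time, has a finite second moment, and is known to the receiver only. Then every rate below $\E\log(1+P\rho^2)$ is achievable.

\section{Outer Bounds on $d_{sym}$}\label{outer}

In this section, we turn any code for the network into a code for a multiple access channel. Its transmitters are of the following kind.

\begin{defi}\label{d_rep}
Given a code of length $n$, a \emph{replica} of user $k$ draws a uniform message $W$ from the message set of user $k$ and, independently, a vector $g^n$ of i.i.d. gains with distribution $f_G$. Its \emph{signal} is $V=g^n\odot\phi_k(W)$. Different replicas are always independent, even if they are replicas of the same user.
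\trig
\end{defi}

We first illustrate the argument on a network adapted from \cite[Example 2]{na}.

\begin{ex}\label{ex1}
Let $K=6$, $\IF_1=\{3,5\}$, $\IF_2=\{1,3,5,6\}$, $\IF_4=\{2,3,6\}$, $\IF_5=\{6\}$ and $\IF_3=\IF_6=\emptyset$. Take one replica of each user, with signals $V_1,\dots,V_6$, and a second replica of user 2, with message $W_2'$ and signal $V_2'$. A receiver that knows all the gains observes
\begin{align*}
\tilde Y_1&=V_1+V_3+V_5+V_2'+\sigma\tilde Z_1,\\
\tilde Y_2&=V_2+V_3+V_4+V_6+\sigma\tilde Z_2,
\end{align*}
where $\sigma^2=\frac12$. It subtracts each signal as soon as the corresponding message is decoded.
\begin{itemize}
\item Step 1: $\tilde Y_1$ is what $\text{D}_2$ hears, with one interferer and some noise missing. The receiver simulates the missing terms and decodes $W_2'$.
\item Step 2: The two antennas now imitate $\text{D}_1$ and $\text{D}_4$, giving $W_1$ and $W_4$.
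\item Step 3: The second antenna holds $V_2+V_3+V_6$ plus noise, so the decoder of $\text{D}_2$ gives $W_2$.
\item Step 4: The difference of the antennas is $V_5-V_6$ plus noise of variance 1. Since the gains are symmetric, this imitates $\text{D}_5$ and gives $W_5$. Then $W_3$ and $W_6$ follow in turn.
\end{itemize}
Two antennas have delivered seven independent messages, so $d_{sym}\le\frac27$.
\demo
\end{ex}

The next definition describes when such a decoding order exists.

\begin{defi}\label{d_gen}
Let $\cS\subseteq[1:K]$ be nonempty. A vector $\mathbf{v}\in\{0,\pm1\}^{\cS}$ is \emph{admissible} for $i\in\cS$ if its support contains $i$ and is contained in $\cN_i$. A matrix $\mathbf{B}$ with rows indexed by $\cS$ \emph{resolves} $\cU\subseteq\cS$ if $\cU$ has an ordering $i_1,\dots,i_{|\cU|}$ such that, for every $s$, the real subspace
\begin{equation*}
\text{span}(\mathbf{B},\mathbf{e}_{i_1},\dots,\mathbf{e}_{i_{s-1}})
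\end{equation*}
contains a vector that is admissible for $i_s$.

A \emph{generator} of $\cS$ is a matrix with entries in $\{0,\pm1\}$ that resolves $\cS$, and $\mathcal{J}(\cS)$ is the set of generators. A vector $\mathbf{c}\in\{0,\pm1\}^{\cS}$ is a \emph{fractional generator} of $\cS'\subseteq\cS$ if it vanishes on $\cS'$ and $\mathbf{c}+\mathbf{1}_{\cS'}$ resolves $\cS'$. We write $n_{\cS}(\mathbf{c})$ for the largest size of such a set $\cS'$, the empty set being allowed.
\trig
\end{defi}

These are Definitions 1--4 of \cite{na} in different words. The relation written there as $\mathbf{M}_i^{\cS}\in_i^{\pm}\mathcal{V}$ holds exactly when $\mathcal{V}$ contains a vector admissible for $i$.

\begin{theo}[{\cite[Theorem 2]{na}}]\label{th_out}
Every $K$-user interference network with no CSIT satisfies
\begin{equation*}
d_{sym}\le\min_{\cS\subseteq[1:K]}\ \min_{\mathbf{A}\in\mathcal{J}(\cS)}\ \frac{c(\mathbf{A})}{|\cS|+\sum_{a=1}^{c(\mathbf{A})}n_{\cS}(\mathbf{A}_a)}.
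\end{equation*}
\end{theo}

Dropping the sum from the denominator gives \cite[Theorem 1]{na}. The proof needs one lemma. Throughout, $\tilde Z_1,\tilde Z_2,\dots$ are vectors of $n$ i.i.d. $\mathcal{CN}(0,1)$ entries, independent of each other and of the replicas.

\begin{lem}\label{l_dec}
Suppose that $\mathbf{B}$ resolves $\cU\subseteq\cS$. The following holds for all $\sigma>0$ below a positive threshold that does not depend on the code or on $P$. Take a code with error $\epsilon$ and a replica of each $k\in\cS$, with message $W_k$, gains $g_k^n$ and signal $V_k$. A receiver that knows the gains and observes
\begin{equation*}
\tilde Y_a=\sum_{k\in\cS}\mathbf{B}_{ka}V_k+\sigma\tilde Z_a,\qquad a\in[1:c(\mathbf{B})],
\end{equation*}
can recover $(W_k)_{k\in\cU}$ with error probability at most $|\cU|\epsilon$.
\end{lem}

\begin{proof}
Order $\cU$ as in Definition \ref{d_gen}. For each step $s$, fix a vector $\mathbf{v}=\mathbf{B}\boldsymbol{\lambda}+\sum_{q<s}\beta_q\mathbf{e}_{i_q}$ that is admissible for $i=i_s$. Let $\sigma$ be small enough that $\sigma\|\boldsymbol{\lambda}\|\le1$ in all $|\cU|$ steps.

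Given the messages of $i_1,\dots,i_{s-1}$, the receiver can compute
\begin{equation*}
\sum_a\lambda_a\tilde Y_a+\sum_{q<s}\beta_qV_{i_q}=\sum_{k\in\cS}(\mathbf{v}_kg_k^n)\odot\phi_k(W_k)+\sigma\sum_a\lambda_a\tilde Z_a.
\end{equation*}
For every user of $\cN_i$ outside the support of $\mathbf{v}$, whether or not that user lies in $\cS$, it simulates a new replica and adds its signal. It also adds independent white Gaussian noise of variance $1-\sigma^2\|\boldsymbol{\lambda}\|^2$. The result contains one codeword from each user of $\cN_i$, and noise of variance 1. On the support of $\mathbf{v}$ the gains are $\mathbf{v}_kg_k^n=\pm g_k^n$, which are still i.i.d. with distribution $f_G$. Hence the message $W_i$, the gains and the resulting signal have exactly the same joint distribution as at $\text{D}_i$. The decoder $\psi_i$ therefore returns $W_i$ except on an event of probability at most $\epsilon$.

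The receiver runs these steps in order, using its estimates in place of the earlier messages. Its first wrong step, if there is one, had correct inputs. So it fails only on the union of the $|\cU|$ events above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_out}]
Fix a generator $\mathbf{A}$ of $\cS$ with $r$ columns. For each $a$, choose a set $\cS_a$ of size $n_{\cS}(\mathbf{A}_a)$ of which $\mathbf{A}_a$ is a fractional generator. Fix $\sigma$ small enough for Lemma \ref{l_dec} to apply to $\mathbf{A}$ and to each $\mathbf{A}_a+\mathbf{1}_{\cS_a}$.

Given a code with error $\epsilon$, take a replica of each $k\in\cS$, with signal $V_k$. For each $a$, take an extra replica of each $k\in\cS_a$, with signal $V_k^{(a)}$. This makes $N=|\cS|+\sum_a|\cS_a|$ independent replicas, of total rate
\begin{equation*}
R_\Sigma=\sum_{k\in\cS}R_k+\sum_{a=1}^r\sum_{k\in\cS_a}R_k.
\end{equation*}
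Consider a receiver that knows all their gains $\mathcal{G}$ and has $r$ antennas, with outputs
\begin{equation}\label{e_mac}
\tilde Y_a=\sum_{k\in\cS}\mathbf{A}_{ka}V_k+\sum_{k\in\cS_a}V_k^{(a)}+\sigma\tilde Z_a,\qquad a\in[1:r].
\end{equation}

Since $\mathbf{A}_a$ vanishes on $\cS_a$, the output $\tilde Y_a$ is the observation of Lemma \ref{l_dec} for $\mathbf{B}=\mathbf{A}_a+\mathbf{1}_{\cS_a}$, with the extra replicas representing the users of $\cS_a$. So the receiver can decode the extra messages on each antenna and remove the second sum in (\ref{e_mac}). What remains is the observation of Lemma \ref{l_dec} for $\mathbf{B}=\mathbf{A}$, from which it decodes the other $|\cS|$ messages. By the same union bound as in the lemma, it recovers the tuple $\mathbf{W}$ of all $N$ messages with error probability at most $N\epsilon$.

Each $\tilde Y_a$ contains at most $K$ signals. These are independent, have zero mean, and have average power at most $\gamma P$. Fano's inequality and the Gaussian maximum entropy bound now give
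\begin{align*}
(1-N\epsilon)\,nR_\Sigma-1&\le I(\mathbf{W};\tilde Y_1,\dots,\tilde Y_r\,|\,\mathcal{G})\\
&\le\sum_{a=1}^r\big(h(\tilde Y_a)-h(\sigma\tilde Z_a)\big)\le nr\log\left(1+\frac{K\gamma P}{\sigma^2}\right).
\end{align*}
Letting $n\to\infty$, we find that every achievable rate tuple satisfies
\begin{equation}\label{e_rate}
R_\Sigma\le r\log\left(1+\frac{K\gamma P}{\sigma^2}\right).
\end{equation}
As $\sigma$ does not depend on $P$, dividing by $\log P$ and letting $P\to\infty$ gives $Nd_{sym}\le r$.
\end{proof}

\begin{remk}
Inequality (\ref{e_rate}) bounds the whole capacity region at every $P$. Its proof does not use independence of the gains over time. It needs only that the gain sequences of different links are independent and share one law, which is invariant under negation and has second moment $\gamma$ in each slot. It therefore covers longer coherence times too, as the bound in \cite{na} does.
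\end{remk}

\section{Inner Bounds on $d_{sym}$}\label{inner}

We now turn to structured repetition coding. A small example shows the one analytic issue involved.

\begin{ex}
Suppose that a desired symbol and an interfering symbol are each repeated in two slots, and that they arrive along independent random vectors $\mathbf{h}_1,\mathbf{h}_2\in\mathbb{C}^2$. Projecting out $\mathbf{h}_2$ leaves the desired symbol with gain $\rho=|\det(\mathbf{h}_1,\mathbf{h}_2)|/\|\mathbf{h}_2\|$, which may be arbitrarily small. However, $\rho>0$ almost surely. So for a small constant $\delta$, nearly all blocks have $\rho\ge\delta$, and each of those blocks supports the rate $\log(1+P\delta^2)$. How fast $\Pr[\rho<\delta]$ tends to zero has no effect on the DoF.
\demo
\end{ex}

\begin{defi}\label{d_src}
A \emph{transmission matrix} is a matrix $\mathbf{T}\in\{0,1\}^{mK\times n}$ in which row $l$ belongs to user $i(l)=\lceil l/m\rceil$, and each column has at most one 1 among the rows of each user. In \emph{structured repetition coding}, transmitter $\text{T}_{i(l)}$ sends the symbol $\tilde X_l$ in every slot $t$ with $\mathbf{T}_{lt}=1$. A transmitter with no symbol to send is silent.

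For each receiver $\text{D}_j$, the bipartite graph $\bar G^j$ joins row $l$ to slot $t$ if $\mathbf{T}_{lt}=1$ and $i(l)\in\cN_j$. The graph $\bar G^j\setminus l$ is obtained by deleting the vertex of row $l$.
\trig
\end{defi}

\begin{theo}[{\cite[Theorem 5]{na}}]\label{th_in}
Let $\mathbf{T}\in\{0,1\}^{mK\times n}$ be a transmission matrix such that
\begin{equation*}
\mu(\bar G^j)-\mu(\bar G^j\setminus l)=1\qquad\text{whenever } i(l)=j.
\end{equation*}
Then, for almost all channel gains and all $l,j$ with $i(l)=j$, there is a vector $\mathbf{u}_l$ with
\begin{equation}\label{e_zf}
(Y_j^n)^T\mathbf{u}_l=\tilde X_l+(Z_j^n)^T\mathbf{u}_l.
\end{equation}
Moreover, structured repetition coding with $\mathbf{T}$ achieves the symmetric DoF $\frac mn$.
\end{theo}

We use the following classical fact \cite{edmonds}, and include its proof.

\begin{lem}\label{l_rank}
Let $G$ be a bipartite graph between the rows and the columns of a matrix. If the entries on the edges of $G$ are independent and have no atoms, and all other entries are zero, then the rank is $\mu(G)$ almost surely.
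\end{lem}

\begin{proof}
If a square submatrix has no perfect matching in $G$, then every term of its determinant vanishes. If it has one, let $g$ be the entry on one edge of the matching. The determinant is $gD+D'$, where $(D,D')$ is independent of $g$. The cofactor $D$ comes from a smaller submatrix with a perfect matching, so $D\ne0$ almost surely by induction on the size (the empty determinant being 1). Since $g$ has no atoms, $gD+D'\ne0$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_in}]
Fix $l$ and let $j=i(l)$. Receiver $\text{D}_j$ observes $Y_j^n=\sum_q\tilde X_q\mathbf{h}_q+Z_j^n$, where $\mathbf{h}_q[t]=g_{i(q)j}[t]$ if $(q,t)$ is an edge of $\bar G^j$ and $\mathbf{h}_q[t]=0$ otherwise. A transmitter sends at most one symbol per slot, so distinct edges carry independent gains. By Lemma \ref{l_rank}, deleting $\mathbf{h}_l$ from the family $(\mathbf{h}_q)$ almost surely lowers its rank. Hence the component $\mathbf{p}_l$ of $\mathbf{h}_l$ orthogonal to $\text{span}\{\mathbf{h}_q:q\ne l\}$ has length $\rho_l>0$ almost surely. The vector $\mathbf{u}_l=\overline{\mathbf{p}_l}/\rho_l^2$, where the bar denotes complex conjugation, satisfies (\ref{e_zf}).

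Now repeat the scheme over many blocks of $n$ slots, coding each $\tilde X_l$ across the blocks with power $P$. This meets the power constraint, again because a transmitter sends at most one symbol per slot. After multiplication by $\rho_l$, (\ref{e_zf}) is a scalar fading channel with unit noise and i.i.d. gain $\rho_l$ known to $\text{D}_j$. It supports every rate below $C_l(P)=\E\log(1+P\rho_l^2)$ per block. For every $\delta>0$,
\begin{equation*}
\liminf_{P\to\infty}\frac{C_l(P)}{\log P}\ge\Pr[\rho_l\ge\delta]\lim_{P\to\infty}\frac{\log(1+P\delta^2)}{\log P}=\Pr[\rho_l\ge\delta],
\end{equation*}
and the right side tends to 1 as $\delta\to0$. Each symbol thus achieves one DoF per block, and each user has $m$ symbols in $n$ slots.
\end{proof}

\begin{remk}
The two benchmark values in \cite[Theorems 3 and 4]{na} are special cases. For the first, take $m=1$, $n=\max_j|\cN_j|$ and the all-ones matrix $\mathbf{T}$. Then $\mu(\bar G^j)=|\cN_j|$ and $\mu(\bar G^j\setminus j)=|\cN_j|-1$, so $1/\max_j|\cN_j|$ is achievable. For the second, take $n$ sets of mutually non-interfering users that cover each user at least $m$ times, and assign one slot to each set. Let each user send its $m$ symbols in $m$ of its slots. Each desired symbol then lies on an isolated edge of $\bar G^j$, so $\frac mn$ is achievable.
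\end{remk}

\section{Concluding Remarks and Future Directions}\label{conc}

We have reproved the outer and inner bounds of \cite{na}, each from a single elementary lemma. The outer bound is the ratio of antennas to messages in the multiple access channel (\ref{e_mac}). The inner bound is a statement about generic rank.

Our proofs do not close the gap between the two bounds. In (\ref{e_mac}), every extra replica reaches only one antenna and is decoded before any of the original messages. It would be interesting to know whether lifting these two restrictions gives stronger bounds for some topologies.

\appendix[A Logarithmic Moment Bound]

The proof in \cite{na} establishes along the way that $C_l(P)\ge\log P-O(1)$. Theorem \ref{th_in} neither states nor needs this, but it follows from the induction in Lemma \ref{l_rank} once the density of $|g|$ is bounded by $f_{max}$.

For every $b\in\mathbb{C}$ we have $|g+b|\ge\big||g|-|b|\big|$, and so
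\begin{equation*}
\E\ln|g+b|\ge f_{max}\int_{-1}^{1}\ln|x|\,dx=-2f_{max}.
\end{equation*}
In the proof of Lemma \ref{l_rank}, write $\ln|gD+D'|=\ln|D|+\ln|g+D'/D|$ and condition on $(D,D')$. By induction, an $s\times s$ submatrix with a perfect matching has $\E\ln|\det|\ge-2sf_{max}$.

Take a maximum matching of $\bar G^j$, of size $\mu$, with row set $Q$. Let $\mathbf{H}$ be the $\mu\times\mu$ matrix obtained by restricting the vectors $\mathbf{h}_q$, $q\in Q$, to the matched slots. The matching condition forces $l\in Q$. By Lemma \ref{l_rank}, the vectors $\mathbf{h}_q$ with $q\in Q\setminus\{l\}$ almost surely span the same space as all the $\mathbf{h}_q$ with $q\neq l$. Deleting coordinates cannot increase a norm or a distance to a span. Hence Gram--Schmidt orthogonalization of $\mathbf{H}$, with row $l$ last, gives
\begin{equation*}
|\det\mathbf{H}|\le\rho_l\prod_{q\in Q\setminus\{l\}}\|\mathbf{h}_q\|.
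\end{equation*}
Jensen's inequality gives $\E\ln\|\mathbf{h}_q\|^2\le\ln(n\gamma)$. Therefore
\begin{equation*}
\E\ln\rho_l^2\ge-4\mu f_{max}-(\mu-1)\ln(n\gamma)>-\infty,
\end{equation*}
and $C_l(P)\ge\log P+\E\log\rho_l^2=\log P-O(1)$.

\end{document}
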